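\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemme}{Lemma}
\newtheorem{rmq}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}

\title{Global existence for a damped wave equation at every Reynolds number and convergence towards a solution of the Euler problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the damped wave approximation of the Navier-Stokes equations in the plane. We show that the solution is global when the wave speed exceeds an explicit Lorentz norm of the initial vorticity and the data vary little over one relaxation length. No bound on the Reynolds number is needed. The proof rests on a new family of decreasing energies, which replaces the maximum principle for the vorticity.

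The results of \cite{bnp,paicu,hachicha} concern a fixed viscosity and a large wave speed. Ours allow the viscosity to vanish at fixed wave speed. They justify, globally in time, the Jin-Xin relaxation of the two-dimensional Euler equations, for data as rough as vortex patches. The threshold is optimal for this limit: just above it, smooth convergent data can produce an arbitrarily large kinetic energy in an arbitrarily short time.
\end{abstract}

\section{Introduction}
We start from the equations of a plane incompressible fluid with viscosity $\nu\geq0$,
\begin{equation}\label{ns}
\partial_t v-\nu\Delta v+v\cdot\nabla v+\nabla P=0,\qquad \nabla\cdot v=0 .
\end{equation}
These are the Navier-Stokes equations if $\nu>0$ and the Euler equations if $\nu=0$.

Relaxing the momentum flux over a time $\eps$, as proposed by Jin and Xin \cite{jinxin}, leads to
\begin{equation}\label{nlw}
\left\{\begin{array}{l}
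\eps\partial_{tt}u+\partial_t u-\nu\Delta u+u\cdot\nabla u+\nabla P=0,\qquad \nabla\cdot u=0,\\
(u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{array}\right.
\end{equation}
with $\eps,\nu>0$. The wave speed and the relaxation length of this system are
\[
c=\sqrt{\nu/\eps},\qquad h=c\eps=\sqrt{\nu\eps}.
\]
Two limits $\eps\to0$ are of interest. In the diffusive one, $\nu$ is fixed and $c\to\infty$. In the original one of \cite{jinxin}, $c$ is fixed, $\nu=c^2\eps\to0$, and the Euler equations are expected. The natural energy of \eqref{nlw} decreases as long as the subcharacteristic condition $\|u\|_{L^\infty}<c$ holds (see \cite{liu} for this notion). The difficulty is to propagate this condition.

In \cite{bnp}, Brenier, Natalini and Puel treated the diffusive limit on the torus, with data in $H^2\times H^1$. Paicu and Raugel \cite{paicu} reached $H^1\times L^2$ on $\R^2$ by means of a Strichartz estimate.

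In \cite{hachicha}, Hachicha obtained global solutions in $H^{1+s}\times H^s$ by energy methods alone, and convergence for almost critical data. With $\nu=1$, her smallness condition in the plane contains a factor $(2\|u_0\|_{L^2}^2+1)^{-N}$, where $N$ is of order $\|u_0\|_{L^2}^{2/s}$. Since $\|u_0\|_{L^2}/\nu$ is the Reynolds number, the Mach number $\|u_0\|_{L^\infty}/c$ must be exponentially small in a power of the Reynolds number. Bounded domains were studied in \cite{irz} and a model with artificial compressibility in \cite{hrz}, again at fixed viscosity.

At fixed wave speed, global convergence is known for conservation laws in one space dimension \cite{natalini,serre,bianchini}, where invariant regions or $L^1$ estimates are available. In several dimensions the wave equation has neither. There one has local-in-time results for smooth solutions \cite{yong} and, in the diffusive scaling, global results for small data \cite{cbs}. We know of no earlier global result for \eqref{nlw} at fixed $c$ and vanishing $\nu$.

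\medskip
In this paper, we give a condition for global existence which is uniform in the viscosity. We work with the vorticity $\omega=\curl u$, which solves
\begin{equation}\label{vort}
\eps\partial_{tt}\omega+\partial_t\omega-\nu\Delta\omega+u\cdot\nabla\omega=0,\qquad u=k*\omega,\qquad k(x)=\frac{(-x_2,x_1)}{2\pi|x|^2},
\end{equation}
with data $(\omega_0,\omega_1)$. By a solution of \eqref{nlw} we mean the velocity of a solution of \eqref{vort}. Its energy need not be finite. We use the following norm on the Lorentz space $L^{2,1}(\R^2)$:
\[
\V(f)=\frac1{\sqrt{2\pi}}\int_0^\infty\big|\{|f|>\lambda\}\big|^{1/2}\,d\lambda .
\]
For every unit vector $\mathsf e$, a computation in polar coordinates gives
\begin{equation}\label{distr}
\big|\{|k\cdot \mathsf e|>y\}\big|=\frac1{8\pi y^2},\qquad y>0 .
\end{equation}
The Hardy-Littlewood inequality then yields $\|k*f\|_{L^\infty}\leq\V(f)$, with equality for a suitable rearrangement of $|f|$ and choice of signs. So $\V(\omega_0)$ is the largest speed compatible with the distribution function of $|\omega_0|$, a function which the Euler flow preserves.

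We also need to measure the variation of the data at the scale $h$. Fix $0<s\leq1$ and $\chi\in C_c^\infty(\R^2)$ such that the translates $\chi_n=\chi(\cdot-n)$, $n\in\mathbb Z^2$, satisfy $\sum\chi_n^2=1$. Let $Y^\sigma$ be the space of $f$ such that $(\|\chi_nf\|_{H^\sigma})_n$ lies in the Lorentz sequence space $\ell^{2,1}$, and set
\[
\N=\N(\omega_0,\omega_1)=h^2\|(\nabla\omega_0)(h\,\cdot)\|_{Y^{s-1}}+\eps h\|\omega_1(h\,\cdot)\|_{Y^{s-1}} .
\]
Both $\V(\omega_0)$ and $\N$ have the dimension of a velocity. Our results are the following.

\begin{thm}\label{th1}
Let $0<\eta<1$. There exist $\delta,C>0$, depending only on $s$ and $\eta$, with the following property. Let $\eps,\nu>0$ be arbitrary and assume
\begin{equation}\label{hyp}
\V(\omega_0)\leq(1-\eta)\,c,\qquad \N\leq\delta\, c .
\end{equation}
Then \eqref{vort} has a unique global solution with $(\omega,\partial_t\omega)\in C([0,\infty);Y^s\times Y^{s-1})$. For all $t\geq0$,
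\begin{equation}\label{bound}
\|u(t)\|_{L^\infty}\leq\Big(1+\frac\eta2\Big)\V(\omega_0)+C\N<c,\qquad \V(\omega(t))\leq C\big(\V(\omega_0)+\N\big).
\end{equation}
Moreover $\|u(t)\|_{L^\infty}\to0$ as $t\to\infty$. If $(\omega_0,\omega_1)\in H^m\times H^{m-1}$ for some integer $m\geq1$, this regularity persists.
\end{thm}

\begin{thm}\label{th2}
Let $\eps_j\to0$, $\nu_j\to\nu_\infty\in[0,\infty)$ and $c_j\to c_\infty\in(0,\infty]$. Let $\zeta_0\in L^{2,1}$, and consider data for \eqref{vort} such that $\V(\omega_0^j-\zeta_0)+\N_j\to0$.
\begin{enumerate}
\item[(i)] Assume $\V(\zeta_0)<c_\infty$. Then the solution is global for large $j$. Along a subsequence,
\begin{equation}\label{conv}
\sup_{0\leq t\leq T}\Big(\|u^j(t)-v(t)\|_{L^\infty}+\V\big(\omega^j(t)-\zeta(t)\big)\Big)\longrightarrow0
\end{equation}
for every $T$, where $v=k*\zeta$ solves \eqref{ns} with viscosity $\nu_\infty$ and initial vorticity $\zeta_0$. If $\nu_\infty=0$, the distribution function of $\zeta(t)$ does not depend on $t$. The whole sequence converges if $\nu_\infty>0$ or if $\zeta_0\in L^1\cap L^\infty$.
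\item[(ii)] Assume $\nu_\infty=0$ and $\zeta_0\in L^1\cap L^\infty$, and let $v$ be the Yudovich solution of the Euler equations. If $\|v\|_{L^\infty([0,T]\times\R^2)}<c_\infty$, then the solution exists on $[0,T]$ for large $j$ and \eqref{conv} holds, whatever the size of $\V(\zeta_0)$.
\end{enumerate}
\end{thm}

Let $\PP$ denote the Leray projection.

\begin{thm}\label{th3}
Fix $c>0$ and let $\nu=c^2\eps$. Let $v_0\in H^\infty(\R^2)^2$ be divergence-free, with compactly supported vorticity and $\|v_0\|_{L^\infty}>c$. For each integer $m\geq2$ there are smooth divergence-free data, whose vorticities are supported in a fixed compact set, such that
\[
(u_0^\eps,u_1^\eps)\longrightarrow\big(v_0,-\PP(v_0\cdot\nabla v_0)\big)\quad\text{in }H^m\times H^m\quad\text{as }\eps\to0,
\]
and there are times $t_\eps\to0$ such that the solution of \eqref{nlw} is smooth on $[0,t_\eps]$ and
\[
\|u^\eps(t_\eps)\|_{L^2}\to\infty,\qquad\|u^\eps(t_\eps)\|_{L^\infty}\to\infty .
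\]
For every $\eta>0$, one can choose such a $v_0$ with $\V(\curl v_0)<(1+\eta)c$.
\end{thm}

\begin{rmq}
Let $u_0=Uv_0(x/\Lambda)$ and $u_1=0$. The first condition in \eqref{hyp} involves only the Mach number $U/c$. The ratio $h/\Lambda$ is the Mach number divided by the Reynolds number $U\Lambda/\nu$. By \eqref{fixed} below, the second condition therefore holds at large Reynolds number.
\end{rmq}

\begin{rmq}
The data of Theorem \ref{th3} satisfy $\N\to0$, by \eqref{fixed}. Hence no velocity bound uniform in $\eps$, and no convergence, can hold if $1-\eta$ is replaced by $1+\eta$ in \eqref{hyp}. We do not claim that these solutions blow up for a fixed $\eps$.
\end{rmq}

Let us show that the assumption on $\N$ is mild. Suppose that $\omega_0\in H^s$ and $\omega_1\in H^{s-1}$ are supported in a fixed compact set, and that $h\leq1/2$. We have $\|g(h\cdot)\|_{H^{s-1}}\leq h^{s-2}\|g\|_{H^{s-1}}$. On sequences with $O(h^{-2})$ nonzero terms, the $\ell^{2,1}$ norm is at most $C|\log h|^{1/2}$ times the $\ell^2$ norm. Thus
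\begin{equation}\label{fixed}
\N\leq Ch^s|\log h|^{1/2}\big(\|\omega_0\|_{H^s}+c^{-1}\|\omega_1\|_{H^{s-1}}\big).
\end{equation}
So Theorem \ref{th2} applies to fixed data with the regularity of \cite{hachicha} and compactly supported vorticity. For example, a Lipschitz vortex patch of strength $\gamma$ and area $m$ is admissible with $s<1/2$, and the condition in (i) reads $c_\infty>|\gamma|\sqrt{m/2\pi}$. For a general $\zeta_0\in L^{2,1}$, one may mollify at the scale $h$ and take $\omega_1=0$. Then $\N\to0$, by \eqref{molY}, \eqref{fixed} and density.

\medskip
Our starting point is the energy of \cite{bnp,hachicha}, written for the vorticity. It gives an $L^2$ bound, which just fails to control the velocity, and the wave equation propagates no other $L^q$ norm. We average the energy density over the length $h$ and raise it to the power $q/2$. For $q$ near $2$, the integral of this quantity still decreases. The passage from $2$ to nearby exponents is in the spirit of Meyers \cite{meyers}. The sharp constant comes from a second estimate, which shows that convex functions of the vorticity almost decrease, uniformly in time. In Theorem \ref{th2} we obtain strong convergence from the theory of DiPerna and Lions \cite{dl}, as is done for the inviscid limit in \cite{ccs}. The proof of Theorem \ref{th3} follows the instability scheme of Grenier \cite{grenier}.

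Sections \ref{s2}, \ref{s3} and \ref{s4} contain the proofs of Theorems \ref{th1}, \ref{th2} and \ref{th3}, respectively.

\section{Global existence: proof of Theorem \ref{th1}}\label{s2}
The change of unknown $u(t,x)=c\,\tilde u(t/\eps,x/h)$ reduces the problem to $\eps=\nu=1$ and divides both $\V(\omega_0)$ and $\N$ by $c$. Throughout this section we therefore take $\eps=\nu=c=h=1$.

\medskip
\noindent\textbf{Notation:} We write $\|\cdot\|_q$ for the $L^q(\R^2)$ norm. The space $X^{\sigma,q}$ is defined like $Y^\sigma$, with $\ell^q$ in place of $\ell^{2,1}$; in particular $X^{\sigma,2}=H^\sigma$. We set $\XX^{\sigma,q}=X^{\sigma,q}\times X^{\sigma-1,q}$ and $\YY^\sigma=Y^\sigma\times Y^{\sigma-1}$. We fix a smooth radial $\phi\geq0$ of integral one, supported in the unit ball, and put $\phi_R=R^{-2}\phi(\cdot/R)$.

\subsection{Local existence in $\YY^s$}
We first collect some properties of these spaces. Let $1<q<\infty$. The maps $f\mapsto(\chi_nf)$ and $(f_n)\mapsto\sum\chi_nf_n$ make $X^{\sigma,q}$ a retract of $\ell^q(H^\sigma)$. Hence (see \cite{bl}) its dual is $X^{-\sigma,q'}$, the spaces $X^{\sigma,q}$ form a complex interpolation scale in $\sigma$, and
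\[
Y^\sigma=(X^{\sigma,q},X^{\sigma,q'})_{1/2,1}\qquad(q\neq2).
\]
A bounded operator between Sobolev spaces which enlarges supports by a bounded distance is also bounded between the corresponding spaces $X$ or $Y$.

The Sobolev embedding gives $X^{s,q}\subset L^q$ for $q\leq2+s$. For $R\geq1$, the norm $\|\chi_n(\phi_R*f)\|_{H^1}$ is bounded by $CR^{-2}\int_{|y-n|\leq CR}|f|$. Therefore
\begin{equation}\label{molX}
\|\phi_R*f\|_{X^{1,q}}\leq CR^{2/q-2/r}\|f\|_r\qquad(1\leq r\leq q).
\end{equation}
Real interpolation now gives
\begin{equation}\label{molY}
\V(f)\leq C\|f\|_{Y^s},\qquad\|\phi_R*f\|_{Y^1}\leq C\V(f).
\end{equation}
Finally, let $\Gamma=(2\pi)^{-1}\log|x|$. The function $\Gamma_R=\Gamma-\phi_R*\Gamma$ has compact support, by Newton's theorem. We have $f-\phi_R*f=\sum_i\partial_i\Gamma_R*\partial_if$, and the Fourier transform of $\nabla\Gamma_R$ is bounded by $C_R(1+|\xi|)^{-1}$. So
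\begin{equation}\label{high}
\|f-\phi_R*f\|_{Y^s}\leq C_R\|\nabla f\|_{Y^{s-1}} .
\end{equation}
In particular $\|(\omega_0,\omega_1)\|_{\YY^s}\leq C(\V(\omega_0)+\N)$.

If $f\in Y^s$, then $k*f$ is bounded and continuous. By interior elliptic regularity, its $H^{1+s}$ norm on any unit ball is at most $C\|f\|_{Y^s}$. Since $H^{1+s}$ multiplies $H^s$, we get
\[
\|(k*f)\,g\|_{Y^s}\leq C\|f\|_{Y^s}\|g\|_{Y^s}.
\]
The free wave group is strongly continuous on $\YY^s$, by finite propagation speed. Picard iteration for $\partial_{tt}\omega-\Delta\omega=-\partial_t\omega-\nabla\cdot(u\omega)$ thus gives a unique local solution, which can be continued as long as its $\YY^s$ norm stays bounded. Higher regularity propagates as long as $u$ is bounded, because the tame product estimate applied to $u\cdot\nabla\omega=\curl\nabla\cdot(u\otimes u)$ gives $\|u\cdot\nabla\omega\|_{H^{m-1}}\leq C_m\|u\|_\infty\|\omega\|_{H^m}$.

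\subsection{A family of decreasing energies}
Here and in the next subsection, $u$ is any continuous divergence-free field on $[0,T]\times\R^2$ with $|u|\leq a<1$. We study the linear equation
\begin{equation}\label{lin}
\theta_{tt}+\theta_t-\Delta\theta+u\cdot\nabla\theta=0,\qquad\Theta:=(\theta,\theta_t).
\end{equation}
By Duhamel's formula, it is well posed in $H^1\times L^2$ and in $L^2\times H^{-1}$. No constant below depends on $T$. The identities we use hold for solutions in $H^1\times L^2$, as one sees by mollifying in $x$.

Multiplying \eqref{lin} by $2(\theta+2\theta_t)$, we obtain
\begin{equation}\label{local}
\partial_te+\nabla\cdot F+2D=0,
\end{equation}
where
\begin{gather*}
e=(\theta+\theta_t)^2+\theta_t^2+2|\nabla\theta|^2,\qquad F=u\,\theta^2-2(\theta+2\theta_t)\nabla\theta,\\
D=d+2\theta_t\,u\cdot\nabla\theta,\qquad d=\theta_t^2+|\nabla\theta|^2 .
\end{gather*}
Note that $D\geq(1-a)d$, that $d\leq e$ and that $\theta^2\leq2e$. In particular,
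\begin{equation}\label{en}
\int e(t)+2(1-a)\int_0^t\!\!\int d\leq\int e(0).
\end{equation}
Let $K(x)=\frac14\exp(-|x_1|-|x_2|)$ and write $\av f=K*f$. We have $|\nabla K|\leq\sqrt2K$, and the probability measure $K\,dx$ satisfies the Poincar\'e inequality $\av{f^2}-\av f^2\leq4\av{|\nabla f|^2}$ (see \cite{bobkov}).

\begin{lemme}\label{l1}
There is a universal $c_0\in(0,1)$ such that, if $|q-2|\leq c_0(1-a)$, then
\[
\int\av{e(t)}^{q/2}\,dx\leq\int\av{e(0)}^{q/2}\,dx,\qquad0\leq t\leq T.
\]
\end{lemme}

\begin{proof}
Put $W=\av e$. We claim that
\begin{equation}\label{claim}
|\nabla W|+\big|\av F-\av uW\big|\leq C\sqrt{W\av d}.
\end{equation}
Pointwise, we have
\[
|e-\theta^2|+|\theta\nabla\theta|+|(\theta+2\theta_t)\nabla\theta|\leq C\sqrt{e\,d}.
\]
Since $\nabla W=\av{2\theta\nabla\theta}+\nabla K*(e-\theta^2)$, the bound on $\nabla W$ follows from the Cauchy-Schwarz inequality. For the same reason, $\av F-\av uW$ differs from $\av{u\theta^2}-\av u\av{\theta^2}$ by at most $C\sqrt{W\av d}$. At the point $x$, this last quantity equals
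\[
\int K(x-y)\,\big(u(y)-\av u(x)\big)\big(\theta(y)-\av\theta(x)\big)\big(\theta(y)+\av\theta(x)\big)\,dy .
\]
By $|u|\leq1$ and the Poincar\'e inequality, it is at most $8\av{|\nabla\theta|^2}^{1/2}\av{\theta^2}^{1/2}$ in absolute value. This proves \eqref{claim}.

For $\kappa>0$ let $G(W)=(W+\kappa)^{q/2}-\kappa^{q/2}$, so that $W|G''|\leq\frac12|q-2|G'$. By \eqref{local}, $W$ is $C^1$ in time with values in $L^1\cap L^\infty$, and $W_t=-\nabla\cdot\av F-2\av D$. Since $\av u$ is divergence-free, $\int G''(W)W\,\nabla W\cdot\av u=0$. Hence
\begin{align*}
\frac d{dt}\int G(W)&=-2\int G'(W)\av D+\int G''(W)\,\nabla W\cdot\big(\av F-\av uW\big)\\
&\leq\big(C|q-2|-2(1-a)\big)\int G'(W)\av d ,
\end{align*}
which is nonpositive if $c_0$ is small. We now let $\kappa\to0$. For $q\leq2$ we use $G(W)\leq W^{q/2}$ and Fatou's lemma. For $q>2$ we use dominated convergence.
\end{proof}

From now on we fix $p\in(2,2+s]$ with $p-2\leq c_0(1-a)$. Then Lemma \ref{l1} applies to both $p$ and $p'$. We set $\beta=1-2/p>0$.

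\begin{lemme}\label{l2}
For $0\leq\sigma\leq1$, $q\in\{p',p\}$ and $0\leq t\leq T$,
\[
\|\Theta(t)\|_{\XX^{\sigma,q}}\leq C\|\Theta(0)\|_{\XX^{\sigma,q}},\qquad\|\Theta(t)\|_{\YY^\sigma}\leq C\|\Theta(0)\|_{\YY^\sigma},
\]
where $C$ depends only on $a$ and $s$. In particular,
\begin{equation}\label{linV}
\V(\theta(t))\leq C\big(\V(\theta(0))+\N(\Theta(0))\big).
\end{equation}
\end{lemme}

\begin{proof}
Let $\alpha_n=\|\chi_n\Theta\|_{H^1\times L^2}$. We have $\alpha_n\leq C\av e^{1/2}(x)$ for $|x-n|\leq1$, and $\av e^{1/2}(x)\leq C\sum_n\exp(-|x-n|/2)\,\alpha_n$ for all $x$. So $\|\av e^{1/2}\|_q$ is equivalent to $\|\Theta\|_{\XX^{1,q}}$, and Lemma \ref{l1} gives the case $\sigma=1$.

For $\sigma=0$, let $\psi$ solve the adjoint equation $\psi_{tt}-\psi_t-\Delta\psi-u\cdot\nabla\psi=0$ on $[0,t]$, with smooth compactly supported data at time $t$. The pairing
\[
\int\theta_t\,\psi+\theta\,(\psi-\psi_t)
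\]
is constant in time, and it puts $\XX^{0,q}$ and $\XX^{1,q'}$ in duality. After reversing time, $\psi$ solves an equation of the form \eqref{lin} whose drift is again divergence-free and bounded by $a$. Its $\XX^{1,q'}$ norm at time $0$ is therefore controlled by its norm at time $t$. This gives the case $\sigma=0$.

Complex interpolation gives $0<\sigma<1$, and real interpolation between $p'$ and $p$ gives the bound in $\YY^\sigma$. Finally, \eqref{linV} follows from \eqref{molY} and \eqref{high}.
\end{proof}

\subsection{Estimating $\|k*\theta\|_{L^\infty}$}
Inequality \eqref{linV} already gives global existence when the Mach number is below a small universal constant. To reach the threshold, we need a bound whose constant is close to $1$. We obtain it when the drift varies slowly, in the sense that there is a $C^1$ field $b$ with
\begin{equation}\label{slow}
|b|\leq a,\qquad|u-b|+|\partial_tb|+|\nabla b|\leq\mu\qquad\text{on }[0,T]\times\R^2 .
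\end{equation}

\begin{lemme}\label{l3}
There is $\mu\in(0,1)$, depending only on $a$, $s$ and $\eta$, with the following property. Assume \eqref{slow}, and let $R\geq1$ satisfy $\|\nabla\phi_R\|_1^2\leq\mu$. Then, for all $f\in L^{2,1}$, the solution of \eqref{lin} with data $(\phi_R*f,0)$ satisfies
\[
\|k*\theta(t)\|_\infty\leq\Big(1+\frac\eta2\Big)\V(f),\qquad0\leq t\leq T.
\]
\end{lemme}

\begin{proof}
By \eqref{molY} and Lemma \ref{l2}, the linear map $f\mapsto k*\theta(t)$ is continuous from $L^{2,1}$ to $L^\infty$. So we may assume that $f$ is simple. Cutting $f$ along the level sets of $|f|$, we write it as a finite sum $\sum\lambda_if_i$, where $\lambda_i>0$, each $|f_i|$ is an indicator function, and $\V(f)=\sum\lambda_i\V(f_i)$.

It is therefore enough to treat the case where $|f|$ is the indicator function of a set of measure $m>0$. Then $\V(f)=\sqrt{m/2\pi}$, and $\theta_0=\phi_R*f$ satisfies
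\[
|\theta_0|\leq1,\qquad\|\theta_0\|_1\leq m,\qquad\|\nabla\theta_0\|_2^2\leq\mu m.
\]
By \eqref{en}, \eqref{molX} and Lemma \ref{l2},
\begin{equation}\label{atom}
\|\theta(t)\|_q\leq Cm^{1/q}\quad(q=p',2,p),\qquad\int_0^T\!\!\int d\leq Cm .
\end{equation}
In this proof, $C$ depends only on $a$ and $s$.

\paragraph{Step 1: The material derivative.}
Let $r=\theta_t+u\cdot\nabla\theta$, so that $\theta_{tt}-\Delta\theta=-r$. We multiply by $2(\theta_t+b\cdot\nabla\theta)$, which differs from $2r$ by at most $2\mu|\nabla\theta|$. Integration by parts gives
\[
\frac d{dt}\int\big(d+2\theta_t\,b\cdot\nabla\theta\big)+2\int r^2\leq C\mu\int d .
\]
The first integrand lies between $(1-a)d$ and $2d$. With \eqref{atom}, we deduce
\begin{equation}\label{r}
\sup_{t\leq T}\|\theta_t(t)\|_2^2+\int_0^T\!\!\int r^2\leq C\mu m .
\end{equation}

\paragraph{Step 2: Convex functions of $\theta$.}
Let $\Phi$ be an even $C^2$ function with $\Phi(0)=0$ and $0\leq\Phi''\leq1/\gamma$. Multiplying \eqref{lin} by $\Phi'(\theta)$, we get
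\[
\frac d{dt}\int\big(\Phi(\theta)+\Phi'(\theta)\theta_t\big)=\int\Phi''(\theta)\big(\theta_t^2-|\nabla\theta|^2\big).
\]
Now $\theta_t^2\leq(|r|+a|\nabla\theta|)^2\leq r^2/(1-a^2)+|\nabla\theta|^2$, and $|\Phi'(\theta)|\leq|\theta|/\gamma$. So \eqref{atom} and \eqref{r} give
\begin{equation}\label{casimir}
\int\Phi(\theta(t))\leq\int\Phi(\theta_0)+C\gamma^{-1}\mu^{1/2}m .
\end{equation}
By mollification, \eqref{casimir} holds for every even convex $\Phi$ such that $\Phi(0)=0$ and $\Phi'$ is $\gamma^{-1}$-Lipschitz.

\paragraph{Step 3: The velocity.}
Fix a unit vector $\mathsf e$, a point $x$ and a number $B\geq2$. We split the integral of $|k(x-y)\cdot\mathsf e|\,|\theta(t,y)|$ into three parts. On $|x-y|<\sqrt m/B$ we use H\"older's inequality with $\theta\in L^p$, and on $|x-y|>B\sqrt m$ with $\theta\in L^{p'}$. By \eqref{atom}, these two parts contribute at most $CB^{-\beta}\sqrt m$.

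Let $k_B(y)$ be the restriction of $|k(x-y)\cdot\mathsf e|$ to the remaining annulus. Then $\|k_B\|_2^2\leq C\log B$. Put
\[
\kappa=(8\pi m)^{-1/2},\qquad\gamma=\mu^{1/4}\sqrt m,\qquad\Psi(y)=(|y|-\kappa)_++\frac\gamma2y^2,
\]
and let $\Phi$ be the Legendre transform of $\Psi$. Since $\Psi$ is even, $\gamma$-strongly convex and zero at the origin, \eqref{casimir} applies to $\Phi$. Moreover $\Phi(z)\leq\kappa|z|$ for $|z|\leq1$, so that $\int\Phi(\theta_0)\leq\kappa m$. By \eqref{distr},
\[
\int(k_B-\kappa)_+\leq\int_\kappa^\infty\frac{dy}{8\pi y^2}=\kappa m .
\]
Young's inequality gives
\[
\int k_B|\theta(t)|\leq\int\Psi(k_B)+\int\Phi(\theta(t))\leq2\kappa m+C\mu^{1/4}\sqrt m\,\log B .
\]
Since $2\kappa m=\V(f)$, we have proved
\[
\|k*\theta(t)\|_\infty\leq\V(f)\big(1+CB^{-\beta}+C\mu^{1/4}\log B\big).
\]
We choose $B$ large, and then $\mu$ small.
\end{proof}

\subsection{Globalization}
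Assume \eqref{hyp}, put $a=1-\eta/4$, and let $\mu$ be given by Lemma \ref{l3}. At time zero, $\|u_0\|_\infty\leq1-\eta<a$. Let $[0,T]$ be any interval on which the solution exists and $|u|\leq a$. There $\omega$ solves \eqref{lin}. For $R\geq1$ we split its data as
\begin{equation}\label{split}
(\omega_0,\omega_1)=(\phi_R*\omega_0,0)+(\omega_0-\phi_R*\omega_0,\omega_1).
\end{equation}
By \eqref{high}, the second term has norm at most $C_R\N$ in $\YY^s$, hence also in $\XX^{s,p}$. Using \eqref{molX}, the bound $\|\omega_0\|_2\leq C\V(\omega_0)\leq C$ and Lemma \ref{l2}, we find
\[
\sup_{t\leq T}\|\omega(t)\|_p\leq CR^{-\beta}+C_R\N .
\]

We now check \eqref{slow} with $b=\phi*u=\tilde k*\omega$, where $\tilde k=\phi*k$. Clearly $|b|\leq a$. The kernels $k-\tilde k$, $\nabla\tilde k$ and $\Delta\tilde k$ belong to $L^{p'}$: the first has compact support and is $O(|x|^{-1})$, and the others are bounded and $O(|x|^{-2})$. Therefore $|u-b|+|\nabla b|\leq C\|\omega\|_p$. Next,
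\[
b_{tt}+b_t=\Delta\tilde k*\omega-\sum_i\partial_i\tilde k*(u_i\omega),
\]
and the right-hand side is bounded by $C\|\omega\|_p$. At time zero,
\[
|b_t|\leq\V(\phi*\omega_1)\leq C\|\phi*\omega_1\|_{Y^s}\leq C\N .
\]
Integrating this ordinary differential equation for $b_t$, we obtain
\[
|u-b|+|\partial_tb|+|\nabla b|\leq CR^{-\beta}+C_R\N .
\]
We fix $R$ so large that $CR^{-\beta}\leq\mu/2$ and $\|\nabla\phi_R\|_1^2\leq\mu$. Then \eqref{slow} holds if $\delta$ is small.

Apply Lemma \ref{l3} to the first term of \eqref{split} and Lemma \ref{l2} to the second. On $[0,T]$, this gives
\[
\|u(t)\|_\infty\leq\Big(1+\frac\eta2\Big)\V(\omega_0)+C_R\N\leq1-\frac\eta2+C_R\delta .
\]
If $C_R\delta\leq\eta/8$, the right-hand side is smaller than $a$. By continuity, $|u|\leq a$ on the whole interval of existence. Lemma \ref{l2} then bounds the $\YY^s$ norm on that interval. So the solution is global, and \eqref{bound} holds.

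It remains to prove the decay. We show that $\|\Theta(t)\|_{\YY^s}\to0$ for every solution of \eqref{lin} with this drift and with data in $\YY^s$. By Lemma \ref{l2} and density, we may take data in $C_c^\infty$. By \eqref{en}, $\int d\to0$ along a sequence of times tending to infinity. Since $\theta$ is bounded in $L^{p'}$, the Gagliardo-Nirenberg inequality gives $\int e\to0$ along this sequence, and hence as $t\to\infty$, by monotonicity. Finally,
\[
\|\Theta\|_{\YY^1}^2\leq C\|\Theta\|_{\XX^{1,p'}}\|\Theta\|_{\XX^{1,p}}\leq C\|\Theta\|_{\XX^{1,p'}}\Big(\int e\Big)^{1/2}\longrightarrow0 .
\]
This completes the proof of Theorem \ref{th1}.

\section{Convergence towards a solution of the Euler or Navier-Stokes problem: proof of Theorem \ref{th2}}\label{s3}
We return to the original variables, fix $T$, and treat both parts together.

In case (i), Theorem \ref{th1} applies for large $j$ with a fixed $\eta$. It gives $|u^j|\leq M$ for some finite $M<c_\infty$. We set $T_j=T$.

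In case (ii), we choose $M$ with $\|v\|_{L^\infty([0,T]\times\R^2)}<M<c_\infty$. Let $T_j\leq T$ be the largest time up to which $|u^j|\leq M$. By Lemma \ref{l2}, the solution exists on $[0,T_j]$. On $[T_j,T]$ we freeze $u^j$ at its value $u^j(T_j)$, and we continue $\omega^j$ as a solution of the linear equation
\begin{equation}\label{linj}
\eps_j\theta_{tt}+\theta_t-\nu_j\Delta\theta+u^j\cdot\nabla\theta=0 .
\end{equation}

In both cases, $u^j(t)=k*\omega^j(\min(t,T_j))$ and $|u^j|\leq M\leq ac_j$ on $[0,T]$, with a fixed $a<1$. After extraction, $T_j\to T_\infty$.

\subsection{Compactness of the velocities}
For $g\in C_c^\infty$, let $\theta^j$ solve \eqref{linj} with data $(g,0)$. Inequality \eqref{linV} is invariant under the scaling, and $\N_j(g,0)\to0$ by \eqref{fixed}. Hence
\begin{equation}\label{approx}
\limsup_{j\to\infty}\ \sup_{t\leq T}\V(\omega^j-\theta^j)\leq C\,\V(\zeta_0-g),
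\end{equation}
and the right-hand side can be made arbitrarily small.

Since $\|g(h\cdot)\|_{X^{1,q}}\leq C_gh^{-2/q}$, Lemma \ref{l2} shows that $\theta^j$ is bounded in $L^\infty_T(L^{p'}\cap L^p)$. Then $\eps_j\theta^j_{tt}+\theta^j_t$ is bounded in $L^\infty_TH^{-2}$. As $\theta_t^j(0)=0$, so is $\theta^j_t$.

We can write $k$ as the sum of a test function, a function which is small in $L^{p'}$ and a function which is small in $L^p$. By Ascoli's theorem, $(k*\theta^j)$ is therefore relatively compact for locally uniform convergence on $[0,T]\times\R^2$. By \eqref{approx}, the same is true of $(k*\omega^j)$, and hence of $(u^j)$. After extraction, $u^j\to\bar v$ locally uniformly. The field $\bar v$ is bounded and divergence-free, and $\nabla\bar v\in L^\infty_TL^2$ by \eqref{linV}.

\subsection{Strong convergence of $\theta^j$}
The sequence $\theta^j$ is relatively compact in $C([0,T];L^2_{\rm weak})$. Each of its limit points solves
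\begin{equation}\label{limit}
\theta_t+\bar v\cdot\nabla\theta=\nu_\infty\Delta\theta,\qquad\theta(0)=g .
\end{equation}
This problem has a unique solution in $L^\infty_TL^2$. It belongs to $C([0,T];L^2)$ and satisfies
\begin{equation}\label{equality}
\|\theta(t)\|_2^2+2\nu_\infty\int_0^t\|\nabla\theta\|_2^2=\|g\|_2^2 .
\end{equation}
For $\nu_\infty>0$ this is classical. For $\nu_\infty=0$ the integral is absent, and we use the following result of \cite[Section II]{dl}. If the drift is bounded and divergence-free, with gradient in $L^1_TL^2_{\rm loc}$, then solutions of the transport equation in $L^\infty_TL^2$ are unique, continuous in $L^2$ and renormalized. In particular they keep their distribution function.

In the original variables, integrating \eqref{local} and using $\eps\theta_t^2+2\eps\theta_t\,u\cdot\nabla\theta\geq-\eps M^2|\nabla\theta|^2$ gives
\[
\|(\theta^j+\eps_j\theta^j_t)(t)\|_2^2+\|\eps_j\theta^j_t(t)\|_2^2+2(\nu_j-\eps_jM^2)\int_0^t\|\nabla\theta^j\|_2^2\leq\|g\|_2^2+2h_j^2\|\nabla g\|_2^2 .
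\]
The coefficient $\nu_j-\eps_jM^2$ is positive and tends to $\nu_\infty$. Let $t_j\to t$. Then $(\theta^j+\eps_j\theta_t^j)(t_j)$ converges weakly in $L^2$ to $\theta(t)$. Comparing with \eqref{equality} and using lower semicontinuity, we see that this convergence is strong and that $\eps_j\theta^j_t(t_j)\to0$ in $L^2$. Thus $\theta^j\to\theta$ in $C([0,T];L^2)$.

By interpolation with the bounds in $L^{p'}$ and $L^p$, the convergence holds in $C([0,T];L^q)$ for $p'<q<p$. It therefore holds in $C([0,T];L^{2,1})$.

\subsection{Conclusion}
By \eqref{approx}, $(\omega^j)$ is a Cauchy sequence in $C([0,T];L^{2,1})$. Its limit $\zeta$ solves \eqref{limit} with datum $\zeta_0$. Moreover $u^j$ converges uniformly to $\bar v(t)=k*\zeta(\min(t,T_\infty))$. So $\bar v$ solves \eqref{ns} on $[0,T_\infty]$. If $\nu_\infty=0$, then $\zeta$ keeps its distribution function.

If $\nu_\infty=0$ and $\zeta_0\in L^1\cap L^\infty$, it follows that $\zeta\in L^\infty_T(L^1\cap L^\infty)$, a class in which Euler solutions are unique \cite{yudovich}. If $\nu_\infty>0$, solutions are unique in $C([0,T];L^{2,1})$. This follows from Duhamel's formula, the bound $\V((k*f)g)\leq\V(f)\V(g)$, and $\V(\nabla e^{t\Delta}f)\leq Ct^{-1/2}\V(f)$.

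In case (i) we have $T_\infty=T$, and a diagonal argument in $T$ ends the proof. In case (ii), $\bar v=v$ on $[0,T_\infty]$, so that
\[
\|u^j(T_j)\|_\infty\longrightarrow\|v(T_\infty)\|_\infty<M .
\]
This forces $T_j=T$ for large $j$. Since the argument applies to every subsequence, Theorem \ref{th2} is proved.

\section{Above the wave speed: proof of Theorem \ref{th3}}\label{s4}
After a dilation, a rotation and a translation, we may assume that $c=1$ and that $v_0(0)=(\alpha_0,0)$, where $\alpha_0=\|v_0\|_\infty>1$. The equation reads
\[
\mathcal Lu+\PP(u\cdot\nabla u)=0,\qquad\mathcal L=\eps(\partial_{tt}-\Delta)+\partial_t .
\]
Its $H^\infty$ solutions can be continued as long as they are bounded, by the tame product estimate. We set $M=m+2$ and $L=\log(1/\eps)$, and we take $\eps$ small.

\subsection{An approximate solution}
\paragraph{Step 1: The slow part.}
There is a formal solution $\sum_{i,j\geq0}t^i\eps^jv_{ij}$ with $v_{00}=v_0$ and $v_{0j}=0$ for $j\geq1$. Its coefficients are determined, by induction on $j$ and then on $i$, from
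\[
(i+1)v_{i+1,j}=\Delta v_{i,j-1}-(i+1)(i+2)v_{i+2,j-1}-\sum_{i'\leq i,\ j'\leq j}\PP(v_{i'j'}\cdot\nabla v_{i-i',j-j'}),
\]
with $v_{i,-1}=0$. They belong to $H^\infty$. Taking the curl shows that their vorticities are supported in the support of $\curl v_0$. Let $V$ be the sum of the terms with $i+j\leq M$. In every Sobolev space,
\[
V=v_0+O(t),\qquad\mathcal LV+\PP(V\cdot\nabla V)=O\big((t+\eps)^M\big).
\]

\paragraph{Step 2: The growing wave.}
For $\xi$ large and $|y|\leq\alpha_0$, the equation $\sigma^2+\sigma+\xi^2+i\xi y=0$ has the root
\[
\sigma(y)=-\frac12-i\xi\sqrt{1+\frac{iy}\xi-\frac1{4\xi^2}}=-i\xi+\frac{y-1}2+O(1/\xi),
\]
and the expansion can be differentiated in $y$. So $\operatorname{Re}\sigma$ is increasing, and $\lambda:=\operatorname{Re}\sigma(\alpha_0)=(\alpha_0-1)/2+O(1/\xi)$. Put $\alpha=\alpha_0+1/\xi$ and $\lambda'=(\alpha-1)/2$. We fix $\xi$ so large that $\lambda>0$ and
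\begin{equation}\label{xi}
2M|\lambda'-\lambda|\leq\lambda/8 .
\end{equation}
Constants may now depend on $v_0$, $M$ and $\xi$.

Let $S(x)=\sigma(v_{0,1}(x))$, where $v_{0,1}$ is the first component of $v_0$. As $v_{0,1}$ is maximal at the origin, $\lambda-C|x|^2\leq\operatorname{Re}S(x)\leq\lambda$. Choose $\psi\in C_c^\infty$ equal to $1$ near $0$, and define, with $\nabla^\perp=(-\partial_2,\partial_1)$,
\[
w=\frac{\eps^{M+1}}\xi\nabla^\perp\operatorname{Im}\Big(\psi\, e^{(i\xi x_1+tS)/\eps}\Big)=\eps^M\operatorname{Re}\Big(\mathsf a\, e^{(i\xi x_1+tS)/\eps}\Big),
\]
where
\[
\mathsf a=(0,\psi)+\frac1{i\xi}\big(\eps\nabla^\perp\psi+t\psi\nabla^\perp S\big).
\]
Let $A(t)=\eps^Me^{\lambda t/\eps}$, and define $t_\eps$ by $A(t_\eps)=L^{3/4}$. Then $t_\eps\leq2M\eps L/\lambda$. On $[0,t_\eps]$ we have
\begin{equation}\label{w}
|w|+\eps|\nabla w|\leq CA,\qquad|w_1|\leq C\eps LA,
\end{equation}
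and each additional derivative $\partial_2$ costs only a factor $CL$.

On the disc $|x|\leq L^{-1/2}$, the quantity $\eps^Me^{t_\eps\operatorname{Re}S/\eps}$ is at least $L^{3/4}/C$, and the $x_1$-derivative of the phase is $\xi/\eps+O(L)$. So $|w(t_\eps)|\geq L^{3/4}/C$ on a fixed proportion of this disc. Hence
\begin{equation}\label{big}
\|w(t_\eps)\|_\infty\geq L^{3/4}/C,\qquad\|w(t_\eps)\|_2\geq L^{1/4}/C .
\end{equation}

\paragraph{Step 3: The residual.}
Let $U=V+w$ and $\mathcal R=\mathcal LU+\PP(U\cdot\nabla U)$. In $\mathcal Lw+V\cdot\nabla w$, the term of size $A/\eps$ carries the factor
\[
S^2+S+\xi^2+i\xi V_1=i\xi(V_1-v_{0,1})=O(\eps L).
\]
The other terms, and $w\cdot\nabla V$, are $O(LA)$. By \eqref{w}, $w\cdot\nabla w=w_1\partial_1w+w_2\partial_2w=O(LA^2)$. All these terms are supported in a fixed compact set. Since $\eps^M\leq A\leq L$, we obtain
\begin{equation}\label{res}
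\|\mathcal R\|_2+\|\partial_2\mathcal R\|_2\leq CL^CA\qquad\text{on }[0,t_\eps].
\end{equation}
We let $u$ be the solution with the same data as $U$. As $\|w(0)\|_{H^m}+\|w_t(0)\|_{H^m}\leq C\eps$, these data have the properties stated in the theorem.

\subsection{Estimating $u-U$}
For small $\eps$ we have $|V|\leq\alpha$ on $[0,t_\eps]$. Consider a divergence-free solution of $\mathcal Lz+\PP(V\cdot\nabla z)=f$. Put $y=z_t+z/(2\eps)$ and
\[
E(z)=\|y\|_2^2+\|\nabla z\|_2^2+\frac{2\alpha^2-1}{4\eps^2}\|z\|_2^2 .
\]
Using $\int z\cdot(V\cdot\nabla z)=0$, we compute
\[
\eps\frac{dE}{dt}=-E+\frac{\alpha^2}\eps\int y\cdot z-2\int\Big(y-\frac\alpha{2\eps}z\Big)\cdot(V\cdot\nabla z)+2\int y\cdot f .
\]
The third term on the right is at most $\alpha\|y-\frac\alpha{2\eps}z\|_2^2+\alpha\|\nabla z\|_2^2$. When we expand the square, the cross term cancels the second term. As $\alpha^2\leq2\alpha^2-1$, we get
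\begin{equation}\label{rate}
\eps\frac d{dt}\sqrt E\leq\lambda'\sqrt E+\|f\|_2 .
\end{equation}

Now take $z=u-U$. It has zero data and corresponds to
\[
f=-\PP\big(z\cdot\nabla V+w\cdot\nabla z+z\cdot\nabla w+z\cdot\nabla z\big)-\mathcal R .
\]
The field $\partial_2z$ corresponds to $\partial_2f-\PP(\partial_2V\cdot\nabla z)$. Let $Z=\sqrt{E(z)}+\eps^{1/4}\sqrt{E(\partial_2z)}$. Then
\[
\|z\|_2\leq2\eps Z,\qquad\|\nabla z\|_2\leq Z,\qquad\|\partial_2z\|_2\leq2\eps^{3/4}Z,\qquad\|\nabla\partial_2z\|_2\leq\eps^{-1/4}Z .
\]
The one-dimensional inequality $\|g\|_\infty^2\leq2\|g\|_2\|g'\|_2$, used in each variable, gives
\begin{gather*}
\|z\|_\infty\leq C\big(\|z\|_2\|\partial_1z\|_2\|\partial_2z\|_2\|\partial_1\partial_2z\|_2\big)^{1/4}\leq C\eps^{3/8}Z,\\
\|\partial_2z\cdot\nabla z\|_2\leq C\big(\|\partial_2z\|_2\|\partial_1\partial_2z\|_2\|\nabla z\|_2\|\partial_2\nabla z\|_2\big)^{1/2}\leq C\eps^{1/8}Z^2 .
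\end{gather*}
Measure each forcing term $g$ in the norm $\|g\|_2+\eps^{1/4}\|\partial_2g\|_2$. By the bounds above, $z\cdot\nabla z$ contributes at most $C\eps^{3/8}Z^2$. By \eqref{w}, the two terms containing $w$ contribute at most $CAZ$. The term $z\cdot\nabla V$ and the commutator contribute at most $C\eps^{1/4}Z$. So, as long as $Z\leq\eps^{-1/4}$, \eqref{res} and \eqref{rate} give
\[
\eps Z'\leq\big(\lambda'+C\eps^{1/8}+CA\big)Z+CL^CA .
\]
We have $\eps^{-1}\int_0^{t_\eps}A\,dt\leq L^{3/4}/\lambda$ and $A(\tau)=A(t)e^{-\lambda(t-\tau)/\eps}$. Gronwall's lemma and \eqref{xi} yield
\[
Z(t)\leq CL^C\exp\Big(CL^{3/4}+|\lambda'-\lambda|\frac{t_\eps}\eps\Big)\leq CL^Ce^{CL^{3/4}}\eps^{-1/8}\leq\eps^{-1/5}
\]
for small $\eps$. By continuity this bound holds for as long as the solution exists in $[0,t_\eps]$. It keeps $u$ bounded, so the solution exists on the whole of $[0,t_\eps]$.

\subsection{Conclusion}
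We have shown that $z(t_\eps)$ tends to $0$ in $L^2\cap L^\infty$, while $V(t_\eps)$ stays bounded there. By \eqref{big}, both norms of $u(t_\eps)$ tend to infinity.

For the last assertion, let $f$ equal $\pm1$ on the disc of radius $1/2$ centred at $(0,\pm1/2)$, and $0$ elsewhere. The union of these two discs is $\{|\sin\vartheta|>|x|\}$ in polar coordinates, and it has area $\pi/2$. Hence
\[
(k*f)_1(0)=\frac1{2\pi}\int_0^{2\pi}\sin^2\vartheta\,d\vartheta=\frac12=\V(f).
\]
Take $v_0=(2+\eta)\,k*\phi_\rho*f$. Its vorticity is smooth, compactly supported and of mean zero, so $v_0\in H^\infty$. For $\rho$ small, $1<\|v_0\|_\infty\leq\V(\curl v_0)<1+\eta$. This ends the proof of Theorem \ref{th3}.

\begin{thebibliography}{99}
\bibitem{bnp} Y. Brenier, R. Natalini, M. Puel, On a relaxation approximation of the incompressible Navier-Stokes equations, Proc. Amer. Math. Soc. 132 (2004).
\bibitem{paicu} M. Paicu, G. Raugel, Une perturbation hyperbolique des \'equations de Navier-Stokes, ESAIM Proc. 21 (2007).
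\bibitem{hachicha} I. Hachicha, Global existence for a damped wave equation and convergence towards a solution of the Navier-Stokes problem, Nonlinear Anal. 96 (2014).
\bibitem{jinxin} S. Jin, Z. Xin, The relaxation schemes for systems of conservation laws in arbitrary space dimensions, Comm. Pure Appl. Math. 48 (1995).
\bibitem{liu} T.-P. Liu, Hyperbolic conservation laws with relaxation, Comm. Math. Phys. 108 (1987).
\bibitem{irz} A. Ilyin, Yu. Rykov, S. Zelik, Hyperbolic relaxation of the 2D Navier-Stokes equations in a bounded domain, arXiv:1707.00121.
\bibitem{hrz} Q. Huang, C. Rohde, R. Zhang, Convergence of a two-parameter hyperbolic relaxation system toward the incompressible Navier-Stokes equations, arXiv:2601.19846.
\bibitem{natalini} R. Natalini, Convergence to equilibrium for the relaxation approximations of conservation laws, Comm. Pure Appl. Math. 49 (1996).
\bibitem{serre} D. Serre, Relaxations semi-lin\'eaire et cin\'etique des syst\`emes de lois de conservation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 17 (2000).
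\bibitem{bianchini} S. Bianchini, Hyperbolic limit of the Jin-Xin relaxation model, Comm. Pure Appl. Math. 59 (2006).
\bibitem{yong} W.-A. Yong, Singular perturbations of first-order hyperbolic systems with stiff source terms, J. Differential Equations 155 (1999).
\bibitem{cbs} T. Crin-Barat, L.-Y. Shou, Diffusive relaxation limit of the multi-dimensional hyperbolic Jin-Xin system, arXiv:2211.10663.
\bibitem{meyers} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, Ann. Scuola Norm. Sup. Pisa 17 (1963).
\bibitem{dl} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989).
\bibitem{ccs} G. Ciampa, G. Crippa, S. Spirito, Strong convergence of the vorticity for the 2D Euler equations in the inviscid limit, Arch. Ration. Mech. Anal. 240 (2021).
\bibitem{grenier} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, Comm. Pure Appl. Math. 53 (2000).
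\bibitem{bl} J. Bergh, J. L\"ofstr\"om, Interpolation Spaces, Springer, 1976.
\bibitem{bobkov} S. Bobkov, M. Ledoux, Poincar\'e's inequalities and Talagrand's concentration phenomenon for the exponential distribution, Probab. Theory Related Fields 107 (1997).
\bibitem{yudovich} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963).
\end{thebibliography}
\end{document}
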